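\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\aet}{\mathrm{\acute{e}t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the finiteness theorem of Murotani and Ozeki
for Kummer extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murotani and Ozeki proved that the odd degree \'etale cohomology with
$\Q/\Z$-coefficients of a smooth proper variety has only finitely many
classes defined over certain large Kummer extensions of a number field.
We give a short proof of their theorem, including its refined form.
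A single count of eigenvalues treats all primes at once and replaces both
of their descent arguments. The same count also leads to a short proof,
which assumes no earlier finiteness theorem of this kind, of the result of
Lombardo and Szamuely on the maximal Kummer extension. It extends that
result to the base fields of infinite degree considered by Murotani and Ozeki.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. Over an infinite
algebraic extension of $K$, the torsion subgroup of $A$ may or may not
remain finite. Ribet \cite{Ri} proved that it remains finite over the field
$K^{\cyc}$ generated by all roots of unity. Over the maximal abelian
extension of $K$, complex multiplication is an obstruction, and by Zarhin
\cite{Za} it is the only one. R\"ossler and Szamuely \cite{RS} extended
Ribet's theorem to the cohomology of odd degree of any smooth proper variety.
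Murotani and Ozeki \cite{MO} then showed that many radicals may be adjoined
to $K^{\cyc}$ without destroying the finiteness.

Our main purpose is to give a short proof of this last result,
\cite[Theorem 1.1]{MO}. For a set $S$ of algebraic numbers, let
$S^{1/\infty}$ (resp.\ $S^{1/p^{\infty}}$) consist of those
$x\in\overline{\Q}$ such that $x^n\in S$ for some $n\ge1$ (resp.\ for some
power $n$ of $p$). Write $h_i(X)$ for the $i$-th Betti number of a variety $X$.

\begin{theorem}[= A special case of Theorem \ref{refined}]
\label{main}
Let $K$ be a number field, $\Delta\subset K^{\times}$ a finitely generated
subgroup and $h$ a positive integer. Let $p_0$ be the largest prime which
ramifies in the maximal subfield of $K$ abelian over $\Q$, or $1$ if there
is no such prime. Put
$$
M:=K\bigl(\Delta^{1/p^{\infty}},\,K^{1/q^{\infty}}
\bigm| p,q \text{ primes},\ p\le\max\{h+1,p_0\}<q\bigr).
$$
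If $X$ is a smooth proper geometrically connected variety over $K$ and $i$
is an odd integer with $h_i(X)\le h$, then
$H^i_{\aet}(X_{\overline{K}},\Q/\Z(j))^{G_M}$ is finite for every integer $j$.
\end{theorem}

The Galois module $A(\overline{K})_{\mathrm{tor}}$ is
$H^1_{\aet}(A^{\vee}_{\overline{K}},\Q/\Z(1))$, so the theorem contains the
following statement, which is \cite[Corollary 1.2]{MO}.

\begin{corollary}
With $M$ as above, $A(M)_{\mathrm{tor}}$ is finite for every abelian variety
$A$ over $K$ with $2\dim A\le h$.
\end{corollary}

As in \cite{MO}, we descend to a cyclotomic field, where \cite{RS} applies.
The descent rests on the fact that an element $\tau$ of
$N=\Gal(M/K^{\cyc})$ is conjugate to many of its own powers. The use of such
a relation to restrict eigenvalues goes back to Grothendieck's monodromy
theorem \cite[Appendix]{ST}. It was applied to Kummer extensions by Kubo and
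Taguchi \cite[Lemma 2.2]{KT}, and then in \cite[Proposition 2.3]{MO}. There
one iterates a relation $\sigma\tau\sigma^{-1}=\tau^c$ with an integer $c>1$.
No such integer is a unit of $\hat{\Z}$, so the Sylow subgroups of $N$ are
removed one at a time. This takes one argument for $\Q_\ell$-coefficients and
another for $\F_\ell$-coefficients \cite[Propositions 2.6 and 2.7]{MO}. The
second consists of two inductions over the primes, along a tower of auxiliary
fields which must be kept independent of $\ell$.

We count instead the orbit of an eigenvalue under the whole image of $G_K$ in
$\hat{\Z}^{\times}$. This shows directly that, in dimension at most $h$, an
eigenvalue of $\tau$ has a finite order $n$ with $[K(\mu_n):K]\le h$, for
either kind of coefficients. Hence a single subgroup $N^m$ acts unipotently
in all the representations concerned. It is open in $N$, and the theorem
follows. No induction or tower of fields is needed. The whole proof is in
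Section \ref{sec2}, and it quotes from \cite{RS} only what \cite{MO} also quotes.

Answering a question in \cite{MO}, Lombardo and Szamuely \cite{LS} recently
proved the finiteness over the full field $K(K^{1/\infty})$, for $K$ a number
field. They pass from solvable to abelian extensions by means of theorems of
Serre--Wintenberger and Larsen--Pink on algebraic monodromy groups. They then
find the abelian part of the Kummer extension by a theorem of Schinzel, and
rework \cite{RS} over fields with bounded local degrees. Our count gives a
short way to their finiteness theorem too, for all the base fields allowed in
\cite[Theorem 2.9]{MO}. These are the fields $K$ with the following property,
which holds for number fields and, for instance, for
$\Q(\sqrt{a}\mid a\in\Z)$.
\begin{itemize}
\item[({\bf R})] $K$ lies in a finite extension of $\Q^{\cyc}$, and the
ramification indices over $\Q$ of its finite places have a common bound.
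\end{itemize}

\begin{theorem}
\label{maximal}
Suppose that $K$ satisfies {\rm ({\bf R})}, and put $M:=K(K^{1/\infty})$.
If $X$ is a smooth proper geometrically connected variety over $K$, then
$H^i_{\aet}(X_{\overline{K}},\Q/\Z(j))^{G_M}$ is finite for all odd $i$ and
all $j$.
\end{theorem}

This complement is proved in Section \ref{sec3}, which is not needed for
Theorem \ref{main}. It uses neither algebraic monodromy groups nor the
theorems of \cite{Ri} and \cite{RS}, but only the standard properties of
\'etale cohomology on which \cite{RS} itself rests. We do not treat the
results of \cite{MO} on TKND-AVKF fields, or those of \cite{LS} on general
solvable extensions.

\vspace{5mm}
\noindent
{\bf Notation:}
Algebraic extensions of $\Q$ are taken inside $\overline{\Q}\subset\C$, and
$G_F$ is the absolute Galois group of $F$. The letters $p$ and $\ell$ stand
for primes, and ``almost all'' means ``all but finitely many''. We write
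$\mu_n$ for the group of $n$-th roots of unity in $\overline{\Q}$ and
$\chi\colon G_{\Q}\to\hat{\Z}^{\times}$ for the cyclotomic character. Its
$\ell$-adic component is $\chi_\ell$, and its reduction modulo $\ell$ is
$\bar\chi_\ell$. When $X$ and $i$ are given, we put
$$
V_\ell:=H^i_{\aet}(X_{\overline{\Q}},\Q_\ell),\qquad
W_\ell:=H^i_{\aet}(X_{\overline{\Q}},\F_\ell).
$$
All our fields $M$ contain $\Q^{\cyc}$, so we take $j=0$ in the proofs.

\section{Finiteness of cohomology over Kummer extensions}
\label{sec2}

In this section we prove Theorem \ref{main} in a refined form. The key is
Proposition \ref{key}. Throughout, $K$ is a field satisfying ({\bf R}).

\subsection{Eigenvalues of Kummer automorphisms}

Let $e_p$ be the ramification index of $p$ in the maximal subfield $K_0$ of
$K$ abelian over $\Q$. The field $K\cap\Q(\mu_{p^r})$ lies in $K_0$ and is
totally ramified at $p$, so its degree is at most $e_p$. Therefore
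$$
[K(\mu_{p^r}):K]\ge p^{r-1}(p-1)/e_p\qquad(r\ge1).
$$
Fix an integer $h\ge0$. As the $e_p$ are bounded, only finitely many prime
powers $n$, and hence only finitely many integers $n\ge1$, satisfy
$[K(\mu_n):K]\le h$. We may thus define
\begin{equation}
\label{defm}
m:=\mathrm{lcm}\{\,n\ge1\mid [K(\mu_n):K]\le h\,\}
\end{equation}
(with $m=1$ if $h=0$). The same inequality shows that
\begin{equation}
\label{primes}
p\mid m\ \Longrightarrow\ p\le e_ph+1.
\end{equation}

\begin{proposition}
\label{key}
Let $M$ be generated over $K^{\cyc}$ by a subset of $K^{1/\infty}$, and put
$N:=\Gal(M/K^{\cyc})$. Let $E$ be $\Q_\ell$ or $\F_\ell$, and let $V$ be a
continuous $E$-representation of $\Gal(M/K)$ of dimension at most $h$.

\noindent
{\rm (1)} The group $N$ is abelian, and every eigenvalue $\lambda$ of an
element $\tau\in N$ on $V$ satisfies $\lambda^m=1$.

\noindent
{\rm (2)} If $V\ne0$, then $N^m=\{\tau^m\mid\tau\in N\}$ fixes a non-zero
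vector of $V$.
\end{proposition}

\begin{proof}
(1) Let $x\ne0$ be one of the given generators of $M$. Each $\sigma\in G_K$
multiplies $x$ by a root of unity. Hence $M/K$ is indeed Galois, and $N$ is
abelian. If $\tau x=\zeta x$, then $\tau$ also multiplies $\sigma^{-1}x$ by
$\zeta$, so $\sigma\tau\sigma^{-1}x=\sigma(\zeta)x$. This gives the usual
relation
$$
\sigma\tau\sigma^{-1}=\tau^{\chi(\sigma)}\quad\text{in }\Gal(M/K).
$$

After a finite extension of $E$, choose an eigenvector of $\tau$ for
$\lambda$. The closed subgroup generated by $\tau$ acts on it through a
procyclic group $C\subset E^{\times}$ with topological generator $\lambda$.
For $\sigma\in G_K$, the element $\lambda^{\chi(\sigma)}$ of $C$ is an
eigenvalue of $\tau^{\chi(\sigma)}$, and hence of its conjugate $\tau$.
So there are at most $h$ such elements. In a finite quotient of $C$ of order
$n$ they have exactly
$$
\#\bigl(\chi(G_K)\bmod n\bigr)=[K(\mu_n):K]
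$$
distinct images. Thus $[K(\mu_n):K]\le h$, and $n$ divides $m$. As this holds
for every finite quotient of $C$, we have $\lambda^m=1$.

(2) By (1), $N^m$ acts by commuting unipotent operators, and such operators
have a common non-zero fixed vector.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $X$ be a smooth proper variety over $K$. The groups $H^*(X(\C),\Z)$ are
finitely generated. So, by comparison with singular cohomology, $W_\ell$ is
for almost all $\ell$ the reduction of a Galois stable lattice in $V_\ell$,
and then has dimension $h_i(X)$. We recall two results of R\"ossler and
Szamuely, the first of which is elementary.

\begin{lemma}[{\cite[Proposition 2.1]{RS}}]
\label{devissage}
Let $M/K$ be an algebraic extension. If $V_\ell^{G_M}=0$ for all $\ell$ and
$W_\ell^{G_M}=0$ for almost all $\ell$, then
$H^i_{\aet}(X_{\overline{K}},\Q/\Z)^{G_M}$ is finite.
\end{lemma}

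\begin{proof}
By the same comparison, the group $T=H^i_{\aet}(X_{\overline{K}},\Q/\Z)$ is
the direct sum of $(\Q/\Z)^{h_i(X)}$ and a finite group. Its rational
$\ell$-adic Tate module is $V_\ell$, and $T[\ell]=W_\ell$ for almost all
$\ell$. An infinite subgroup of $T$ either contains a copy of some
$\Q_\ell/\Z_\ell$, or has elements of order $\ell$ for infinitely many $\ell$.
The hypotheses exclude both possibilities for $T^{G_M}$.
\end{proof}

\begin{theorem}[{\cite[Propositions 3.1 and 3.4]{RS}}]
\label{cyclotomic}
Let $X$ be a smooth proper geometrically connected variety over a number field
$k$, let $i$ be odd, and put $L=k^{\cyc}$. Then $V_\ell^{G_L}=0$ for all
$\ell$, and $W_\ell^{G_L}=0$ for almost all $\ell$.
\end{theorem}

The next theorem contains Theorem \ref{main}, as well as
\cite[Theorem 2.9 and Corollary 2.10]{MO}.

\begin{theorem}
\label{refined}
Suppose that $K$ satisfies {\rm ({\bf R})}. Let $X$ be a smooth proper
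geometrically connected variety over $K$, let $i$ be odd, and let
$h\ge h_i(X)$ be an integer. For each prime $p$ choose a subgroup
$\Delta_p\subset K^{\times}$, and put
$$
M:=K\bigl(\Delta_p^{1/p^{\infty}}\bigm| p\text{ prime}\bigr).
$$

\noindent
{\rm (1)} If $\Delta_p$ is finitely generated whenever $p\le e_ph+1$, then
$H^i_{\aet}(X_{\overline{K}},\Q/\Z(j))^{G_M}$ is finite for every $j$.

\noindent
{\rm (2)} In particular, this group is finite if $\Delta_p$ is finitely
generated for $p\le D$ and $\Delta_p=K^{\times}$ for $p>D$, in each of the
following cases.
\begin{itemize}
\item[{\rm (a)}] $K$ is a number field and $D=\max\{h+1,p_0\}$.
\item[{\rm (b)}] $D=\mu(h+1)$, where $\mu$ is a positive integer divisible by
$e_p$ for all $p>\mu(h+1)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Since $1\in\Delta_p$ for all $p$, we have $K^{\cyc}\subset M$. Kummer
theory embeds $N=\Gal(M/K^{\cyc})$ as a closed subgroup of
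$\prod_p\mathrm{Hom}(\Delta_p,\Z_p(1))$, and the pro-$p$ part $N_p$ of $N$
lies in the $p$-th factor. By \eqref{primes}, $N_p$ is a finitely generated
$\Z_p$-module if $p\mid m$. Hence
$$
N/N^m=\prod_{p\mid m}N_p/N_p^m
$$
is finite. The subfield $L$ of $M$ fixed by $N^m$ is therefore finite over
$K^{\cyc}$, and so over $\Q^{\cyc}$. Thus $L=k^{\cyc}$ for a number field $k$,
which we may choose so that $X_L$ has a model over $k$.

Let $V$ be $V_\ell$ for any $\ell$, or $W_\ell$ for $\ell$ large. Then
$\dim V\le h$, and Theorem \ref{cyclotomic} gives
$$
(V^{G_M})^{N^m}=V^{G_L}=0.
$$
So $V^{G_M}=0$ by Proposition \ref{key} (2), and Lemma \ref{devissage} applies.

(2) Let $p>D$. We have $e_p=1$ in case (a) and $e_p\le\mu$ in case (b). In
both cases $e_ph+1\le D<p$, so the hypothesis of (1) holds.
\end{proof}

Theorem \ref{main} is case (a), with $\Delta_p=\Delta$ for $p\le D$.

\section{The maximal Kummer extension}
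\label{sec3}

In this section we prove Theorem \ref{maximal}. Now $N/N^m$ is infinite, and
the preceding descent does not apply. We use Proposition \ref{key} and Lemma
\ref{devissage}, but not Theorem \ref{cyclotomic}, which is reproved along the
way. Proposition \ref{key} will show that, in an irreducible representation,
a fixed power of every Galois element is a scalar. After that we follow the
comparison of inertia and Frobenius weights due to Ribet \cite{Ri} and
R\"ossler--Szamuely \cite[\S3]{RS}; see also \cite[\S5]{LS}.

\subsection{Some standard facts on \'etale cohomology}

Let $X$ be a smooth proper variety over a number field $k$, and let $i\ge0$.

\begin{itemize}
\item[({\bf F1})] After a finite extension of $k$ independent of $\ell$, the
inertia groups at all finite places not above $\ell$ act unipotently on
$V_\ell$ (\cite[Proposition 6.3.2]{Be}; see \cite[Lemma 3.3 b)]{RS}). The same
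then holds on $W_\ell$ for almost all $\ell$.

\item[({\bf F2})] Let $v\nmid\ell$ be a place of good reduction, of norm $q$,
and let $\phi\in G_k$ be a geometric Frobenius element at $v$, so that
$\chi_\ell(\phi)=q^{-1}$. For $n\ge1$, the characteristic polynomial of
$\phi^n$ on $V_\ell$ has integer coefficients independent of $\ell$, and its
complex roots have absolute value $q^{ni/2}$ \cite[Corollaire 3.3.9]{De}.

\item[({\bf F3})] Suppose that an open subgroup of a decomposition group above
$\ell$ acts on a line in $V_\ell\otimes\overline{\Q}_\ell$ by
$\chi_\ell^{-a}:=\exp(-a\log\chi_\ell)$, where $a\in\overline{\Q}_\ell$. Then
$a\in\{0,\dots,i\}$. Indeed, $V_\ell\otimes\C_\ell$ is a sum of copies of
$\C_\ell(-t)$ with $0\le t\le i$ \cite{Fa}, and $\C_\ell(\chi_\ell^{a-t})$ has
no non-zero invariants under a small open subgroup unless $a=t$
\cite[\S3.3, Theorem 2]{Ta}.

\item[({\bf F4})] Suppose that $\ell$ is unramified in $k$ and that $X$ has
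good reduction above $\ell$. Let $I$ be an inertia group above $\ell$. Every
Jordan--H\"older factor of the $I$-module $W_\ell\otimes\overline{\F}_\ell$ is
a character of the form
$$
\omega_r^{-(a_0+a_1\ell+\cdots+a_{r-1}\ell^{r-1})},\qquad 0\le a_t\le i,
$$
where $\omega_r$ is a fundamental character of some level $r$
\cite[Th\'eor\`eme 1.2]{Ca}. The character $\omega_r$ has order $\ell^r-1$,
and $\bar\chi_\ell|_I=\omega_r^{1+\ell+\cdots+\ell^{r-1}}$ \cite[\S1]{Se}.
\end{itemize}

\subsection{Proof of Theorem \ref{maximal}}

\begin{proof}
Choose a number field $k\subset K$ such that $k^{\cyc}=K^{\cyc}$ and $X$ has a
model over $k$. Replacing $k$ by a finite extension $k'$, and $K$ by $Kk'$,
preserves ({\bf R}) and enlarges $M$. So we may assume that ({\bf F1}) holds
over $k$. Since $K/k$ is abelian, $M/k$ is Galois. Put $N=\Gal(M/k^{\cyc})$
and $h=h_i(X)$, and define $m$ by \eqref{defm}.

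Let $V$ be $V_\ell$ for any $\ell$, or $W_\ell$ for $\ell$ large, and suppose
that $V^{G_M}\ne0$. After extending scalars to a finite extension $E$ of the
coefficient field, choose an absolutely irreducible $G_k$-subrepresentation
$\rho$ of $V^{G_M}$. Let $d\le h$ be its dimension. By Lemma \ref{devissage},
it is enough to reach a contradiction if $V=V_\ell$, and to bound $\ell$ if
$V=W_\ell$.

\vspace{2mm}

{\bf STEP 1.} {\it There are an integer $n\ge1$, independent of $\ell$ and
$\rho$, and a continuous character $f\colon\chi_\ell(G_k)\to E^{\times}$ such
that}
\begin{equation}
\label{scalar}
\rho(g)^n=f(\chi_\ell(g))\cdot\mathrm{id}\qquad(g\in G_k).
\end{equation}

Over $\overline{E}$, the common eigenvectors of the abelian normal subgroup $N$
span a non-zero subrepresentation of $\rho$. Thus $\rho(N)$ is diagonalizable,
and by Proposition \ref{key} (1) its order is at most $b:=m^h$. As $\rho(N)$
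contains all commutators of $\rho(G_k)$, each conjugacy class of $\rho(G_k)$
has at most $b$ elements. Conjugation by $\rho(g)^{b!}$ is then trivial on each
class, so $\rho(g)^{b!}$ is a scalar by Schur's lemma. The $d$-th power of this
scalar is $\det\rho(g)^{b!}$. With $n_0:=b!\,h!$ we obtain
$$
\rho(g)^{n_0}=\theta(g)\cdot\mathrm{id},\qquad\text{where }
\theta:=(\det\rho)^{n_0/d}.
$$

This formula shows that the character $\theta$ is trivial on $N$, so we may
view it as a character of $\chi(G_k)\subset\prod_p\Z_p^{\times}$. By
({\bf F1}), it is also trivial on the inertia groups above each $p\ne\ell$.
The image under $\chi$ of such a group is a subgroup of the factor
$\Z_p^{\times}$, of index at most $[k:\Q]$. Hence $\theta$ kills
$\prod_{p\ne\ell}(\Z_p^{\times})^c$, where $c:=[k:\Q]!$. It follows that
$\theta^c$ factors through $\chi_\ell$, and we take $n=cn_0$.

\vspace{2mm}

{\bf STEP 2.} {\it The case $V=V_\ell$.}
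Near $1$ we have $f(x)=\exp(-na\log x)$ for some $a\in E$. Taking logarithms in
\eqref{scalar}, we see that $\rho$ is the scalar $\chi_\ell^{-a}$ on an open
subgroup $U$ of $G_k$. By ({\bf F3}), $a$ is an integer. Take $\phi$ as in
({\bf F2}), and $u\ge1$ with $\phi^u\in U$. Then $q^{ua}$ is an eigenvalue of
$\phi^u$, whence $a=i/2$. This is impossible, as $i$ is odd.

\vspace{2mm}

{\bf STEP 3.} {\it The case $V=W_\ell$.}
Fix a place $v$ of good reduction, independently of $\ell$. Let $q$ and $\phi$
be as in ({\bf F2}), and let $P$ be the characteristic polynomial of $\phi^n$
given there. We may assume that $v\nmid\ell$, that $\ell>ni+1$ and that
({\bf F4}) applies. Then $\chi_\ell(G_k)=\Z_\ell^{\times}$. Since $E^{\times}$
has order prime to $\ell$, we have $f\circ\chi_\ell=\bar\chi_\ell^{-s}$ for
some $0\le s\le\ell-2$. Evaluate \eqref{scalar} on a Jordan--H\"older factor of
$\rho|_I$ over $\overline{\F}_\ell$. By ({\bf F4}), we get
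$$
\sum_{t=0}^{r-1}na_t\,\ell^t\equiv\sum_{t=0}^{r-1}s\,\ell^t\pmod{\ell^r-1}.
$$
Both sides are expansions in base $\ell$ with all digits at most $\ell-2$.
So they are equal, and $s=na_0$ with $0\le a_0\le i$. Now \eqref{scalar} says
that $\rho(\phi^n)$ is the scalar $q^{na_0}$. Consequently $\ell$ divides
$$
\prod_{a=0}^{i}P(q^{na}).
$$
This integer does not depend on $\ell$, and it is non-zero by ({\bf F2})
because $i$ is odd. Hence $\ell$ is bounded.
\end{proof}

\end{document}
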